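# Sharp bounds for Boltzmann and Landau operators by freezing one velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of L.-B. He's sharp upper bound for the non-cutoff Boltzmann operator in weighted Sobolev spaces, for all of its exponents and weights. The proof has the following features.

- One incoming velocity is frozen. A collision then becomes a spherical mean composed with a dilation, and everything reduces to one linear estimate on a spherical shell.
- The singularity of the kinetic factor is handled by scaling, and the weights by a pointwise inequality. Bobylev's formula, paraproducts and pseudo-differential calculus are not needed.
- The same representation gives He's coercivity estimate, without its loss of weight, and his anisotropic upper bound. It also applies to the Landau operator with $\gamma>-3$.

## 1. Introduction

In the Boltzmann equation $\partial_tf+v\cdot\nabla_xf=Q(f,f)$, collisions are described by
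$$Q(g,h)(v)=\int_{\mathbb R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)\big(g(v_*')h(v')-g(v_*)h(v)\big)\,d\sigma\,dv_*,$$
where $v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma$ and $v_*'=v+v_*-v'$. We work with the usual weak form
$$\langle Q(g,h),f\rangle=\iint g(v_*)h(v)\int_{\mathbb S^2}B(v-v_*,\sigma)\big(f(v')-f(v)\big)\,d\sigma\,dv_*\,dv,\tag{1.1}$$
in which the azimuth of $\sigma$ is integrated first. Our assumptions are those of [He].

**(A1)** $B(u,\sigma)=|u|^\gamma\beta(\cos\theta)$, where $\cos\theta=\sigma\cdot u/|u|$, and $B=0$ for $\theta>\pi/2$.

**(A2)** $K\theta^{-1-2s}\le\beta(\cos\theta)\sin\theta\le K^{-1}\theta^{-1-2s}$ on $(0,\pi/2]$, with $0<s<1$ and $K>0$.

**(A3)** $\gamma+2s>-1$ and $\gamma\le2$.

Up to a positive factor, the Landau operator is
$$Q_L(g,h)=\nabla\cdot\big((\mathbf a*g)\nabla h-(\mathbf a*\nabla g)h\big),\qquad \mathbf a(u)=|u|^\gamma(|u|^2I-u\otimes u).$$

### 1.1. Motivation and earlier work

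The coercivity of $-Q(g,\cdot)$ in $H^s$ goes back to Alexandre, Desvillettes, Villani and Wennberg [ADVW]. Weighted upper and lower bounds were obtained in [AMUXY1, AMUXY2, AMUXY3, CH]. See also [JL] for upper bounds and [GS] for sharp anisotropic estimates.

He [He] proved an upper bound in which both the $2s$ derivatives and the $\gamma+2s$ weights can be shared freely between $h$ and $f$. He also expressed the anisotropy through the Laplace–Beltrami operator.

His proof of the upper bound starts from Bobylev's formula and decomposes all three functions dyadically in velocity and in frequency. Four families of interactions are then estimated, using a Fourier analysis of the singular factor $|u|^\gamma$. His anisotropic bounds require, in addition, an interpolation theory for non-commuting operators. These methods were developed further in [HZ], and the double decomposition also underlies the recent refinements in [DGJ].

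Our purpose is to show that this machinery can be avoided. No estimate for $Q$ is quoted below. We use only textbook facts: the Sobolev, Hardy and Hardy–Littlewood–Sobolev inequalities, complex interpolation of weighted $L^2$ spaces, and basic properties of spherical harmonics.

### 1.2. Notations and main results

Write $\langle v\rangle=(1+|v|^2)^{1/2}$, $w^+=\max\{w,0\}$, $\|\cdot\|=\|\cdot\|_{L^2}$ and $T_yf=f(y+\cdot)$. Set $\Omega=(-\Delta_{\mathbb S^2})^{1/2}$, acting on the angular variable in $\mathbb R^3$. We use the norms
$$\|f\|_{L^p_w}=\|\langle v\rangle^wf\|_{L^p},\qquad \|f\|_{H^m_w}=\|\langle D\rangle^m\langle v\rangle^wf\|,\qquad \|f\|_{X^a_w}=\|\Omega^af\|_{L^2_w}+\|f\|_{H^a_w},$$
and $\|g\|_{L\log L}=\int|g|\log(1+|g|)$. A subscript $w=0$ is omitted. Finally, put
$$N(w_1,w_2)=\max\{-w_1-w_2,\ w_1^++w_2^+\}.$$

We take $g,h,f$ to be real Schwartz functions. The upper bounds extend by density, and no derivative of $g$ is used in any estimate. Implicit constants depend only on $K$ and the exponents, unless we say otherwise.

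The main result is the following.

**Theorem 1.1.** *Let $a,b\in[0,2s]$ and $w_1,w_2\in\mathbb R$ satisfy $a+b=2s$ and $w_1+w_2=\gamma+2s$. Then*
$$|\langle Q(g,h),f\rangle|\lesssim\Big(\|g\|_{L^1_{N(w_1,w_2)}}+\|g\|_{L^2_{-(\gamma+2s)}}\Big)\|h\|_{H^a_{w_1}}\|f\|_{H^b_{w_2}}.$$

**Remark 1.1.** Since $w_1^++w_2^+=\gamma+2s+(-w_1)^++(-w_2)^+$, this contains all three cases of [He, Theorem 1.1]. For $\gamma+2s<0$ the statements coincide. For $\gamma+2s>0$ our $L^2$ weight is smaller. For $\gamma+2s=0$ no extra moment of order $\delta>0$ is needed.

The next two results are the companion bounds in anisotropic spaces.

**Theorem 1.2.** *Let $g\ge0$ satisfy*
$$\|g\|_{L^1}>\delta>0,\qquad\|g\|_{L^1_2}+\|g\|_{L\log L}<\lambda.\tag{1.2}$$
*If $\gamma+2s\ge0$, put $\Theta=1$. Otherwise fix $p>q:=3/(\gamma+2s+3)$ and put $\Theta=1+\|g\|_{L^p_{|\gamma|}}^{p/(p-q)}$. There are $c,C>0$, depending on $g$ only through $\delta,\lambda$, such that*
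$$\langle-Q(g,f),f\rangle\ge c\|f\|_{X^s_{\gamma/2}}^2-C\,\Theta\,\|f\|_{L^2_{\gamma/2}}^2.$$

**Theorem 1.3.** *Let $a,b\in[0,2s]$ and $a_1,b_1,w_1,w_2\in\mathbb R$ satisfy $a+b=2s$, $a_1+b_1=s$ and $w_1+w_2=\gamma+s$. Then*
$$|\langle Q(g,h),f\rangle|\lesssim\Big(\|g\|_{L^1_{|\gamma|+2s}}+\|g\|_{L^1_{w_1^++w_2^+}}+\|g\|_{L^2_{-\gamma}}\Big)\Big(\|h\|_{X^a_{\gamma/2}}\|f\|_{X^b_{\gamma/2}}+\|h\|_{H^{a_1}_{w_1}}\|f\|_{H^{b_1}_{w_2}}\Big).$$

**Remark 1.2.** These results imply Theorems 1.2 and 1.4 of [He], respectively. The error term $\eta\|f\|^2_{L^2_{\gamma/2+s}}$ in He's lower bound is absent here.

**Theorem 1.4.** *For $-3<\gamma\le2$, Theorems 1.1–1.3 hold for $Q_L$ with $s=1$. When $\gamma=-2$, the constant $C$ in Theorem 1.2 depends also on a bound for $\|g\|_{L^1_{2+w}}$, for any fixed $w>0$.*

### 1.3. The strategy: the frozen collision operator

Fix $v_*=y$, and put $u=v-y$ and $\phi=\theta/2$. The vector $v'-y=(u+|u|\sigma)/2$ has length $|u|\cos\phi$ and makes the angle $\phi$ with $u$. We therefore define
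$$S_\phi f(u)=f(u\cos\phi),\qquad A_\phi f(u)=\text{the mean of $f$ over the circle }\{u':|u'|=|u|,\ \angle(u,u')=\phi\}.$$
Let $d\nu(\phi)=4\pi\beta(\cos2\phi)\sin2\phi\,d\phi\sim\phi^{-1-2s}d\phi$ on $(0,\pi/4]$. Then (1.1) reads
$$\langle Q(g,h),f\rangle=\int g(y)\,\big\langle|u|^\gamma LT_yf,\,T_yh\big\rangle\,dy,\qquad L=\int(A_\phi S_\phi-I)\,d\nu.\tag{1.3}$$
We split $L=L_1+L_2$, where
$$L_1=\int A_\phi(S_\phi-I)\,d\nu,\qquad L_2=\int(A_\phi-I)\,d\nu.$$

The mean of $u'-u$ over the circle is $(\cos\phi-1)u$. By Taylor's formula, each of these integrands applied to $T_yf$ is $O(\phi^2(|u|+|u|^2))$, uniformly in $y$. So all the integrals converge absolutely. The singularity of $\nu$ enters the upper bounds only through
$$\int\min\{x,\phi^2z\}\,d\nu(\phi)\lesssim x^{1-s}z^s\qquad(x,z\ge0),\tag{1.4}$$
which follows by splitting the integral at $\phi^2=x/z$.

The operator $L$ involves neither $g$ nor the kinetic factor, and it commutes with dilations. Moreover, $A_\phi S_\phi$ is bounded on every $H^m$. These facts give the estimate on a shell $|u|\sim r$. Large shells are then summed for each fixed $y$, and small shells after integration in $y$.

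Several ingredients come from earlier work.

- The splitting $L=L_1+L_2$ is the operator form of He's geometric decomposition. He also uses dyadic shells in $u$, and the commutation of $\Omega$ with the Fourier transform. Lemmas 5.1 and 5.4 are variants of statements in [He], proved here directly.
- Studying the angular average separately from $g$ is common; see for example [AC]. Its diagonalization by spherical harmonics is classical; see [LMPX, V].
- Step 1 of Lemma 3.2 adapts the Fourier argument of [ADVW], and the Jacobian in Lemma 3.1 is the one behind their cancellation lemma. The treatment of the singularity in Lemma 3.3 follows [He, AMUXY3].

### 1.4. Organization of the paper

Section 2 proves Theorem 1.1. Apart from (1.3) and (1.4), it needs only the elementary Lemmas 5.1–5.3. Section 3 treats the anisotropic bounds and Section 4 the Landau operator. The tools are proved in Section 5, independently of Sections 2–4.

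## 2. Upper bound in weighted Sobolev spaces

Choose a smooth radial $\psi\ge0$, supported in $\{\frac12\le|u|\le2\}$, with $\sum_{r\in2^{\mathbb Z}}\psi(u/r)=1$ for $u\ne0$. Choose a smooth radial $\chi$, equal to $1$ on $\{\frac14\le|u|\le2\}$ and supported in $\{\frac18\le|u|\le4\}$. Set
$$\Phi_r(u)=|u|^\gamma\psi(u/r),\qquad\chi_r(u)=\chi(u/r).$$
Sums in $r$ run over $2^{\mathbb Z}$. By (1.3),
$$\langle Q(g,h),f\rangle=\sum_rI_r,\qquad I_r=\int g(y)\langle\Phi_rLT_yf,T_yh\rangle\,dy.\tag{2.1}$$

### 2.1. Estimate on one shell

**Lemma 2.1.** *If $r\ge1$, $n\in\{1,2\}$, and $a,b\in\mathbb R$ satisfy $a+b=ns$, then*
$$|\langle\Phi_rL_nf,h\rangle|\lesssim r^{\gamma+ns}\|\chi_rh\|_{H^a}\|\chi_rf\|_{H^b}.\tag{2.2}$$
*If $r>0$, and $a,b\ge0$ satisfy $a+b=2s$, then*
$$|\langle\Phi_rLf,h\rangle|\lesssim r^{\gamma+2s}\|\chi_rh\|_{H^a}\|\chi_rf\|_{H^b}.\tag{2.3}$$

*Proof.* Let $r\ge1$ and $m\in\mathbb R$. The operators $A_\phi$, the dilations by $t\in[\frac12,1]$, and multiplication by $\chi_r$ are uniformly bounded on $H^m$ (Lemmas 5.3 and 5.1). By (5.2) and the formula $(S_\phi-I)F=-\int_{\cos\phi}^1(u\cdot\nabla F)(t\,\cdot)\,\frac{dt}t$, we have
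$$\|(A_\phi-I)F\|_{H^m}\le\phi^2\|\Omega^2F\|_{H^m},\qquad\|A_\phi(S_\phi-I)F\|_{H^m}\lesssim\phi^2\|u\cdot\nabla F\|_{H^m}.$$

The maps $f\mapsto u\cdot\nabla(\chi_rf)$ and $f\mapsto\Omega^2(\chi_rf)$ are differential operators of order $n=1$ and $n=2$, respectively. Their coefficients are $O(r^n)$, together with all derivatives. So the integrand of $L_n\chi_rf$ has $H^m$ norm at most
$$C\min\{\|f\|_{H^m},\ \phi^2r^n\|f\|_{H^{m+n}}\}.$$
Now (1.4) gives $\|L_n\chi_rf\|_{H^m}\lesssim r^{ns}\|f\|_{H^m}^{1-s}\|f\|_{H^{m+n}}^s$. Since this holds for every $m$, Lemma 5.2 improves it to
$$\|L_n\chi_rf\|_{H^m}\lesssim r^{ns}\|f\|_{H^{m+ns}}.\tag{2.4}$$

Because $\cos\phi\ge\frac12$, the form $\langle\Phi_rL_nf,h\rangle$ involves only values of $f$ and $h$ at points where $\chi_r=1$. Also, multiplication by $\Phi_r$ has norm $O(r^\gamma)$ on $H^a$. Hence
$$|\langle\Phi_rL_nf,h\rangle|=|\langle L_n\chi_r(\chi_rf),\Phi_r\chi_rh\rangle|\lesssim r^\gamma\|L_n\chi_r(\chi_rf)\|_{H^{-a}}\|\chi_rh\|_{H^a},$$
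and (2.4) proves (2.2). For $r\ge1$, (2.3) follows by using (2.2) with exponents $(a,b)$ for $L_2$ and $(a,b-s)$ for $L_1$.

Let $r<1$, and put $\tilde f=f(r\,\cdot)$ and $\tilde h=h(r\,\cdot)$. Since $L$ commutes with dilations,
$$\langle\Phi_rLf,h\rangle=r^{\gamma+3}\langle\Phi_1L\tilde f,\tilde h\rangle.$$
If $F$ is supported in $\{|u|\le4\}$ and $a\ge0$, then $\|F\|_{H^a}\lesssim\||D|^aF\|$. Indeed, $\|\hat F\|_{L^\infty}\lesssim\|F\|$, so a small fixed ball of frequencies carries at most half of $\|F\|^2$. Therefore
$$\|\chi\tilde h\|_{H^a}\lesssim\||D|^a(\chi\tilde h)\|\le r^{a-3/2}\|\chi_rh\|_{H^a},$$
and similarly for $f$. The case $r=1$ now gives (2.3). ∎

### 2.2. Summation over large shells

**Lemma 2.2.** *For all $a,b,w_1,w_2\in\mathbb R$ and $y\in\mathbb R^3$,*
$$\sum_{r\ge1}r^{w_1+w_2}\|\chi_rT_yh\|_{H^a}\|\chi_rT_yf\|_{H^b}\lesssim\langle y\rangle^{N(w_1,w_2)}\|h\|_{H^a_{w_1}}\|f\|_{H^b_{w_2}}.$$

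*Proof.* Let $\omega_r(w)$ be the maximum of $\langle y+u\rangle^{-w}$ over $r/8\le|u|\le4r$. The functions $\omega_r(w)^{-1}\chi_r\langle y+\cdot\rangle^{-w}$, $r\ge1$, satisfy the hypotheses of Lemma 5.1 uniformly in $y$. Applying that lemma to $T_y(\langle\cdot\rangle^wh)$ gives
$$\sum_{r\ge1}\omega_r(w)^{-2}\|\chi_rT_yh\|_{H^a}^2\lesssim\|h\|_{H^a_w}^2,$$
and likewise for $f$. By the Cauchy–Schwarz inequality, it remains to show that
$$E_r:=r^{w_1+w_2}\omega_r(w_1)\omega_r(w_2)\lesssim\langle y\rangle^{N(w_1,w_2)}.$$
There are three cases.

- If $r\ge16|y|$, then $\langle y+u\rangle\sim r$ on the shell, so $E_r\lesssim1$.
- If $1\le r\le|y|/8$, then $\langle y+u\rangle\sim\langle y\rangle$, so $E_r\sim(r/\langle y\rangle)^{w_1+w_2}\lesssim\langle y\rangle^{(-w_1-w_2)^+}$.
- Otherwise $r\sim\langle y\rangle$ and $1\le\langle y+u\rangle\lesssim r$. Thus $r^w\omega_r(w)\lesssim r^{w^+}$, and $E_r\lesssim\langle y\rangle^{w_1^++w_2^+}$. ∎

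### 2.3. Summation over small shells

**Lemma 2.3.** *If $a,b\ge0$, $a+b=2s$ and $w_1,w_2\in\mathbb R$, then*
$$\sum_{r<1}|I_r|\lesssim\|g\|_{L^2_{-w_1-w_2}}\|h\|_{H^a_{w_1}}\|f\|_{H^b_{w_2}}.$$

*Proof.* Let $r<1$. On the support of $\chi_r$ we have $\langle y+u\rangle\sim\langle y\rangle$, so Fubini's theorem gives
$$\int\langle y\rangle^{2w_1}\|\chi_rT_yh\|^2\,dy\lesssim r^3\|h\|_{L^2_{w_1}}^2.$$
The space $H^2(\mathbb R^3)$ is an algebra contained in $L^\infty$. By interpolation, its elements are bounded multipliers on $H^m$ for $0\le m\le2$. Hence
$$\|\chi_rT_yf\|_{H^{2s}}\lesssim\|\chi_r\langle y+\cdot\rangle^{-w_2}\|_{H^2}\|f\|_{H^{2s}_{w_2}}\lesssim r^{-1/2}\langle y\rangle^{-w_2}\|f\|_{H^{2s}_{w_2}}.$$
We use (2.3), these two bounds, and the Cauchy–Schwarz inequality in $y$. For $(a,b)=(0,2s)$ this yields
$$|I_r|\lesssim r^{\gamma+2s+1}\|g\|_{L^2_{-w_1-w_2}}\|h\|_{H^a_{w_1}}\|f\|_{H^b_{w_2}}.\tag{2.5}$$
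Exchanging the roles of $h$ and $f$ gives (2.5) for $(a,b)=(2s,0)$.

For fixed $g$, the form $I_r$ thus defines an operator $\langle v\rangle^{w_2}f\mapsto\ell$, where $I_r=\langle\ell,\langle v\rangle^{w_1}h\rangle$. It is bounded from $H^{2s}$ to $L^2$ and from $L^2$ to $H^{-2s}$. Interpolation gives (2.5) for all the remaining $(a,b)$. The sum over $r<1$ converges because $\gamma+2s+1>0$. ∎

### 2.4. Proof of Theorem 1.1

In (2.1), Lemma 2.3 bounds the terms with $r<1$. For $r\ge1$, apply (2.3), sum by Lemma 2.2, and integrate against $|g(y)|$. This gives
$$\sum_{r\ge1}|I_r|\lesssim\|g\|_{L^1_{N(w_1,w_2)}}\|h\|_{H^a_{w_1}}\|f\|_{H^b_{w_2}}.$$
The theorem follows. ∎

## 3. Lower and upper bounds in anisotropic spaces

### 3.1. Proof of Theorem 1.2

In this subsection, constants may depend on $\delta$ and $\lambda$. Set $F=\langle v\rangle^{\gamma/2}f$, so that $\|f\|_{X^s_{\gamma/2}}=\|F\|_{X^s}$. Define
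$$\mathcal E=\int g(y)\,\big\||u|^{\gamma/2}\Omega^sT_yf\big\|^2dy,\qquad\mathcal R=\iint g(y)|v-y|^\gamma f(v)^2\,dv\,dy.$$
We will use that (1.2) implies, for every measurable set $E$ and every $M>0$,
$$\int_Eg\le M|E|+\frac\lambda{\log(1+M)}.\tag{3.1}$$

**Lemma 3.1.** *We have $\langle-Q(g,f),f\rangle\ge c\,\mathcal E-C\,\mathcal R$.*

*Proof.* Let $(\cdot,\cdot)_\gamma$ and $\|\cdot\|_\gamma$ be the inner product and norm of $L^2(|u|^\gamma du)$. On this space $A_\phi$ is a contraction, and $\|A_\phi S_\phi G\|_\gamma^2=(\cos\phi)^{-3-\gamma}\|A_\phi G\|_\gamma^2$. Consequently
$$2(G-A_\phi S_\phi G,G)_\gamma\ge\|G\|_\gamma^2-\|A_\phi S_\phi G\|_\gamma^2\ge\|G\|_\gamma^2-\|A_\phi G\|_\gamma^2-C\phi^2\|G\|_\gamma^2.$$
Integrating in $\nu$ and using (5.3), we get $(-LG,G)_\gamma\ge c\|\Omega^sG\|_\gamma^2-C\|G\|_\gamma^2$. Take $G=T_yf$ in (1.3). ∎

**Lemma 3.2.** *We have $\|F\|_{X^s}^2\lesssim\mathcal E+\|F\|^2$.*

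*Proof.* Choose $R=R(\delta,\lambda)$ so that $g_0=g\mathbf 1_{|y|\le R}$ has mass at least $\delta/2$. Put
$$J=\int g_0(y)\|\Omega^sT_yF\|^2\,dy.$$

*Step 1: $J$ controls the norm of $X^s$.* We claim that, for $\eta\in\mathbb R^3\setminus\{0\}$ and $\alpha\in\mathbb R$,
$$\int g_0(y)\sin^2(y\cdot\eta+\alpha)\,dy\gtrsim\min\{1,|\eta|^2\}.\tag{3.2}$$
For $0<\varepsilon<1$, consider the set of $|y|\le R$ where $|\sin(y\cdot\eta+\alpha)|\le\varepsilon\min\{1,|\eta|\}$. It is covered by at most $2+R|\eta|$ slabs of thickness $\pi\varepsilon\min\{1,|\eta|\}/|\eta|$, so its volume is at most $C_R\,\varepsilon$. By (3.1), its $g_0$-mass is below $\delta/4$ for a small $\varepsilon(\delta,\lambda)$. This proves (3.2).

Let $\xi'$ range over the circle that defines $A_\phi$ at $\xi$. Since $A_\phi$ is self-adjoint and commutes with the unitary Fourier transform,
$$2\langle(I-A_\phi)T_yF,T_yF\rangle=\int\operatorname*{mean}_{\xi'}\big|e^{iy\cdot\xi}\hat F(\xi)-e^{iy\cdot\xi'}\hat F(\xi')\big|^2d\xi.$$
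The squared modulus is at least $|\hat F(\xi)|^2\sin^2(y\cdot(\xi'-\xi)+\alpha)$, where $\alpha=\arg\hat F(\xi')-\arg\hat F(\xi)$ does not depend on $y$. As $|\xi'-\xi|\sim\phi|\xi|$, (3.2) gives
$$\int g_0(y)\langle(I-A_\phi)T_yF,T_yF\rangle\,dy\gtrsim\int\min\{1,\phi^2|\xi|^2\}|\hat F(\xi)|^2d\xi.\tag{3.3}$$
Integrate in $\nu$. By (5.3), the left side becomes at most $CJ$. The right side becomes at least $c\int_{|\xi|\ge2}|\xi|^{2s}|\hat F|^2$. Thus $\|F\|_{H^s}^2\lesssim J+\|F\|^2$.

Lemma 5.4, applied to $F=T_{-y}(T_yF)$, gives $\|\Omega^sF\|\lesssim\|\Omega^sT_yF\|+\|F\|_{H^s}$ for $|y|\le R$. Squaring and integrating against $g_0$, we obtain
$$\|F\|_{X^s}^2\lesssim J+\|F\|^2.\tag{3.4}$$

*Step 2: comparison of $J$ with $\mathcal E$.* For $|y|\le R$, write $T_yF=\rho G$, where
$$G=\langle u\rangle^{\gamma/2}T_yf,\qquad\rho=\big(\langle u+y\rangle/\langle u\rangle\big)^{\gamma/2}.$$
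The functions $\rho$, $1/\rho$, $\nabla\rho$ and $u\times\nabla\rho$ are bounded uniformly in such $y$. Interpolation between the orders $0$ and $1$ (see Section 5.3) gives
$$\|\Omega^sT_yF\|\lesssim\|\Omega^sG\|+\|F\|,\qquad\|G\|_{H^s}\lesssim\|F\|_{H^s}.$$

The map $G\mapsto(1+\varepsilon^{-2}\Omega^2)^{a/2}\mathbf 1_{|u|\le\varepsilon}G$ is a contraction from $H^a$ to $L^2$ for $a=0$ and $a=1$, hence also for $a=s$. It follows that $\|\mathbf 1_{|u|\le\varepsilon}\Omega^sG\|\le\varepsilon^s\|G\|_{H^s}$. For $|u|>\varepsilon$ we use $\langle u\rangle^\gamma\le C_\varepsilon|u|^\gamma$. Altogether,
$$J\le C_\varepsilon\,\mathcal E+C\varepsilon^{2s}\|F\|_{H^s}^2+C\|F\|^2.$$
Insert this into (3.4) and take $\varepsilon$ small. ∎

**Lemma 3.3.** *For every $\varepsilon>0$, we have $\mathcal R\le\varepsilon\|F\|_{X^s}^2+C_\varepsilon\Theta\|F\|^2$.*

*Proof.* If $0\le\gamma\le2$, use $|v-y|^\gamma\lesssim\langle y\rangle^2\langle v\rangle^\gamma$. Assume now that $d=-\gamma>0$, so that
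$$\mathcal R=\iint g(y)\big(\langle v\rangle/|v-y|\big)^dF(v)^2\,dv\,dy,\qquad d<1+2s.$$

*The region $|v-y|\ge1$.* Here $(\langle v\rangle/|v-y|)^d\lesssim1+(|y|/|v-y|)^d$. If $d\le2$, this is $O(\langle y\rangle^2)$, and the contribution is $O(\|F\|^2)$.

If $d>2$, then $s>\frac12$. The inequality $\big|\frac v{|v|}-\frac y{|y|}\big|\le2\frac{|v-y|}{|y|}$ shows that
$$\Big(\frac{|y|}{|v-y|}\Big)^d\lesssim|y|^2\,\Big|\frac v{|v|}-\frac y{|y|}\Big|^{2-d}.$$
The last factor is bounded in $L^2(\mathbb S^2)$, because $d<3$. On each sphere $|v|=\text{const}$, apply the Cauchy–Schwarz inequality and the embedding $H^{1/2}(\mathbb S^2)\subset L^4(\mathbb S^2)$. The contribution is at most
$$C(\|\Omega^{1/2}F\|^2+\|F\|^2)\le\tfrac\varepsilon2\|\Omega^sF\|^2+C_\varepsilon\|F\|^2.$$

*The region $|v-y|\le1$.* Here $\langle v\rangle\sim\langle y\rangle$. Put $G=\langle y\rangle^dg$ and split $G$ at a height $M$. The contribution is at most
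$$CM\|F\|^2+C\|G\mathbf 1_{G>M}\|_{L^q}\|F\|_{H^s}^2.$$
If $d\le2s$, this holds with $q=1$, by Hardy's inequality. If $d>2s$, it holds with $q=3/(\gamma+2s+3)$, by the Hardy–Littlewood–Sobolev inequality and $\|F^2\|_{L^{3/(3-2s)}}\lesssim\|F\|^2_{H^s}$.

In the first case, $d<2$. Separating $\langle y\rangle>R$ from $\langle y\rangle\le R$ gives
$$\|G\mathbf 1_{G>M}\|_{L^1}\le\lambda R^{d-2}+\frac{\lambda R^d}{\log(1+MR^{-d})}.\tag{3.5}$$
This is as small as we wish if we choose first $R$ and then $M$ large.

In the second case, $\|G\mathbf 1_{G>M}\|_{L^q}\le M^{1-p/q}\|G\|_{L^p}^{p/q}$. This is as small as we wish for $M=C_\varepsilon\|G\|_{L^p}^{p/(p-q)}$ with $C_\varepsilon$ large. ∎

Theorem 1.2 follows by combining the three lemmas, with $\varepsilon$ small. ∎

### 3.2. Proof of Theorem 1.3

We use (2.1) again. Lemma 2.3, with both weights equal to $\gamma/2$, bounds the terms with $r<1$ by $C\|g\|_{L^2_{-\gamma}}\|h\|_{H^a_{\gamma/2}}\|f\|_{H^b_{\gamma/2}}$.

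For $r\ge1$, write $L=L_1+L_2$. By (2.2) with $n=1$ and Lemma 2.2, the contribution of $L_1$ is at most
$$C\|g\|_{L^1_{N(w_1,w_2)}}\|h\|_{H^{a_1}_{w_1}}\|f\|_{H^{b_1}_{w_2}}.$$
This suffices, since $N(w_1,w_2)\le\max\{|\gamma|+2s,\ w_1^++w_2^+\}$.

The function $\Psi=\sum_{r\ge1}\Phi_r$ is radial and satisfies $0\le\Psi\lesssim\langle u\rangle^\gamma$. By (5.3), $L_2$ acts on spherical harmonics of degree $l$ as a scalar of size $O((l(l+1))^s)$. Expanding in spherical harmonics and then using Lemma 5.4, we find
$$|\langle\Psi L_2T_yf,T_yh\rangle|\lesssim\|\Omega^aT_yh\|_{L^2_{\gamma/2}}\|\Omega^bT_yf\|_{L^2_{\gamma/2}}\lesssim\langle y\rangle^{|\gamma|+2s}\|h\|_{X^a_{\gamma/2}}\|f\|_{X^b_{\gamma/2}}.$$
Integration against $|g(y)|$ finishes the proof. ∎

## 4. Bounds for the Landau operator

*Proof of Theorem 1.4.* Integration by parts gives
$$\langle Q_L(g,h),f\rangle=\int h\,\big((\mathbf a*g):\nabla^2f+2(\operatorname{div}\mathbf a*g)\cdot\nabla f\big)\,dv.$$
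We have $\operatorname{div}\mathbf a=-2|u|^\gamma u$ and $\mathbf a:\nabla^2=|u|^\gamma(\Delta_{\mathbb S^2}+2u\cdot\nabla)$. So the representation (1.3) holds with
$$L=L_1+L_2,\qquad L_1=-2u\cdot\nabla,\qquad L_2=-\Omega^2.$$
For $s=1$, the bound (2.4) is immediate, and $\gamma+2s>-1$ means $\gamma>-3$. The rest of Section 2 and all of Section 3.2 apply unchanged.

The lower bound needs three modifications.

1. Lemma 3.1 follows from the identity $(-LG,G)_\gamma=\|\Omega G\|_\gamma^2-(\gamma+3)\|G\|_\gamma^2$.
2. In Lemma 3.2, instead of integrating (3.3) in $\nu$, divide it by $\phi^2$. By (5.2), the left side is at most $J$. Letting $\phi\to0$ gives $\|\nabla F\|^2\lesssim J$.
3. In Lemma 3.3, the case $d\le2s$ now includes $d=2$. For this value, replace the first term on the right of (3.5) by $R^{-w}\|g\|_{L^1_{2+w}}$. ∎

## 5. Toolbox: Sobolev spaces, spherical harmonics and translations

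We use that weighted $L^2$ spaces, possibly vector-valued, interpolate by the complex method: $[L^2(W_0),L^2(W_1)]_t=L^2(W_0^{1-t}W_1^t)$ [BL, Chapter 5]. Through the Fourier transform, this covers $H^m$ and $\ell^2(H^m)$.

### 5.1. Sobolev spaces

**Lemma 5.1.** *Let $(\zeta_j)$ be smooth functions with $|\partial^\alpha\zeta_j|\le C_\alpha$ for all $\alpha$ and $j$. Assume that each point lies in at most $C$ of their supports. Then, for every $m\in\mathbb R$,*
$$\sum_j\|\zeta_jF\|_{H^m}^2\lesssim\|F\|_{H^m}^2.$$
*In particular, each $\zeta_j$ is a bounded multiplier on $H^m$.*

*Proof.* For integers $m\ge0$, use Leibniz's rule. For integers $m<0$, write $F=\sum_{|\alpha|\le|m|}\partial^\alpha F_\alpha$ with $\sum\|F_\alpha\|^2\lesssim\|F\|_{H^m}^2$. Each $\zeta_j\partial^\alpha F_\alpha$ is a linear combination of the terms $\partial^{\alpha-\alpha'}(F_\alpha\partial^{\alpha'}\zeta_j)$ with $\alpha'\le\alpha$. Their $H^m$ norms are at most $\|F_\alpha\partial^{\alpha'}\zeta_j\|$, and we can sum the squares in $j$. Other values of $m$ follow by interpolation. ∎

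**Lemma 5.2.** *Let $n>0$ and $0<s<1$. Let $U$ be a linear operator on $\bigcap_mH^m$ such that*
$$\|Uf\|_{H^m}\le C_m\|f\|_{H^m}^{1-s}\|f\|_{H^{m+n}}^s\qquad\text{for every }m\in\mathbb R.$$
*Then $\|Uf\|_{H^m}\lesssim(C_{m-1}+C_{m+1})\|f\|_{H^{m+ns}}$.*

*Proof.* For $j\ge0$, let $\Pi_j$ be the Fourier projection onto $\{2^j\le\langle\xi\rangle<2^{j+1}\}$. Apply the hypothesis to $\Pi_jf$ with the indices $m+1$ and $m-1$, and keep the better bound:
$$2^{im}\|\Pi_iU\Pi_jf\|\lesssim(C_{m-1}+C_{m+1})\,2^{-|i-j|}\,2^{j(m+ns)}\|\Pi_jf\|.$$
The hypothesis also makes $U$ continuous from $H^{m+n}$ to $H^m$, so $Uf=\sum_jU\Pi_jf$. Young's inequality on $\ell^2$ concludes the proof. ∎

### 5.2. Spherical harmonics

We have $L^2(\mathbb R^3)=\bigoplus_{l\ge0}\mathcal H_l$, where $\mathcal H_l$ is spanned by products of radial functions and spherical harmonics of degree $l$. The Fourier transform preserves each $\mathcal H_l$ [SW, Chapter IV, §2]. On $\mathcal H_l$,
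$$\Omega^2=\mu_l:=l(l+1),\qquad A_\phi=P_l(\cos\phi),\tag{5.1}$$
where $P_l$ is the Legendre polynomial. The second identity is the Funk–Hecke formula.

Thus $A_\phi$ and all functions of $\Omega$ commute with dilations, radial multiplications, the Fourier transform and $\langle D\rangle^m$. With $Z=u\times\nabla$, we also have $\Omega^2=-Z\cdot Z$ and $\|\Omega F\|=\|ZF\|$. The operator $Z$ commutes with radial multiplications and with $\langle D\rangle^m$.

**Lemma 5.3.** *For $0<\phi\le\pi/4$, the operator $A_\phi$ is a contraction on every $H^m$, and*
$$0\le1-P_l(\cos\phi)\le\min\{2,\mu_l\phi^2\}.\tag{5.2}$$
*Moreover,*
$$\int\big(1-P_l(\cos\phi)\big)\,d\nu\lesssim\mu_l^s\lesssim\int\big(1-P_l(\cos\phi)^2\big)\,d\nu.\tag{5.3}$$

*Proof.* Put $k(\phi)=P_l(\cos\phi)$. Since $A_\phi$ is an average, $|k|\le1$, and the first assertion follows from (5.1). Legendre's equation $(k'\sin\phi)'=-\mu_lk\sin\phi$ gives
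$$1-k(\phi)=\mu_l\int_0^\phi\frac1{\sin t}\int_0^tk(\tau)\sin\tau\,d\tau\,dt.$$
With $k$ replaced by $1$, the double integral equals $\int_0^\phi\tan(t/2)\,dt\in[\phi^2/4,\phi^2/2]$. Hence $1-k(\phi)\le\mu_l\phi^2/2$. This proves (5.2) and, by (1.4), the first half of (5.3).

The second half is trivial for $l=0$. Let $l\ge1$ and $\phi\le\mu_l^{-1/2}$, and note that $\mu_l^{-1/2}<\pi/4$. Then $k\ge\frac12$ on $[0,\phi]$, so
$$1-k(\phi)^2\ge1-k(\phi)\ge\mu_l\phi^2/8.$$
Integrating over this range of $\phi$ gives the second half of (5.3). ∎

### 5.3. Translations

Let $Y^a$ be the space with norm $\|(1+\Omega^2)^{a/2}F\|$. After expansion in spherical harmonics and Fourier transformation, $Y^a$ and $X^a$ are weighted $L^2$ spaces, up to equivalence of norms. Their weights are $(1+\mu_l)^a$ and $(\langle\xi\rangle^2+\mu_l)^a$. So both families are complex interpolation scales.

**Lemma 5.4.** *For $0\le a\le2$, $w\in\mathbb R$ and $y\in\mathbb R^3$,*
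$$\|\Omega^aT_yf\|_{L^2_w}\lesssim\langle y\rangle^{|w|+a}\|f\|_{X^a_w}.$$

*Proof.* We show that $F\mapsto\langle\cdot\rangle^wT_y(\langle\cdot\rangle^{-w}F)$ maps $X^a$ to $Y^a$ with norm $O(\langle y\rangle^{|w|+a})$. By interpolation, it suffices to take $a=0$ and $a=2$. The case $a=0$ is Peetre's inequality $\langle v-y\rangle^w\lesssim\langle y\rangle^{|w|}\langle v\rangle^w$.

For $a=2$, use $ZT_y=T_y(Z-y\times\nabla)$ and Peetre's inequality again:
$$\big\|\Omega^2\langle\cdot\rangle^wT_y(\langle\cdot\rangle^{-w}F)\big\|\lesssim\langle y\rangle^{|w|}\big\|\langle v\rangle^w(Z-y\times\nabla)^2\langle v\rangle^{-w}F\big\|.$$
The operator $(Z-y\times\nabla)^2$ is a combination of $\Omega^2$, the $\partial_jZ_i$, and the $\partial^\alpha$ with $|\alpha|\le2$, with constant coefficients of size $O(\langle y\rangle^2)$. The operator $Z$ commutes with $\langle v\rangle^{-w}$, and $\langle v\rangle^w\partial^\alpha\langle v\rangle^{-w}$ is bounded from $H^{|\alpha|}$ to $L^2$. The last norm is therefore at most
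$$C\langle y\rangle^2\big(\|\Omega^2F\|+\|ZF\|_{H^1}+\|F\|_{H^2}\big).$$
Finally, $\|ZF\|_{H^1}=\|\Omega\langle D\rangle F\|\lesssim\|F\|_{X^2}$, because $2\mu_l^{1/2}\langle\xi\rangle\le\mu_l+\langle\xi\rangle^2$. ∎

## 6. Conclusions and perspectives

Once one velocity is frozen, the sharp upper bound reduces to a shell estimate and two summations. The anisotropic bounds come from the same representation, because $A_\phi$ is diagonal in spherical harmonics. The Landau operator needs no limiting argument.

We have not treated the entropy dissipation estimates of [He, Theorems 1.3 and 1.7], nor the Coulomb case $\gamma=-3$. In that case the series in Lemma 2.3 diverges, and one would need cancellation between different shells.

## References

[AC] R. Alonso, E. Carneiro, *Estimates for the Boltzmann collision operator via radial symmetry and Fourier transform*, Adv. Math. 223 (2010); arXiv:0812.3168.

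[ADVW] R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, *Entropy dissipation and long-range interactions*, Arch. Ration. Mech. Anal. 152 (2000), 327–355.

[AMUXY1] R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, *Regularizing effect and local existence for the non-cutoff Boltzmann equation*, Arch. Ration. Mech. Anal. 198 (2010), 39–123.

[AMUXY2] R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, *The Boltzmann equation without angular cutoff in the whole space: qualitative properties of solutions*, Arch. Ration. Mech. Anal. 202 (2011), 599–661.

[AMUXY3] R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, *Smoothing effect of weak solutions for the spatially homogeneous Boltzmann equation without angular cutoff*, arXiv:1104.5648.

[BL] J. Bergh, J. Löfström, *Interpolation Spaces: An Introduction*, Springer, 1976.

[CH] Y. Chen, L. He, *Smoothing effect for Boltzmann equation with full-range interactions*, arXiv:1007.3892.

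[DGJ] T. Dong, S. Guo, J. Ji, *Uniqueness for the spatially homogeneous Boltzmann equation in critical Sobolev spaces*, arXiv:2608.22579.

[GS] P. T. Gressman, R. M. Strain, *Sharp anisotropic estimates for the Boltzmann collision operator and its entropy production*, Adv. Math. 227 (2011); arXiv:1007.1276.

[He] L.-B. He, *Sharp bounds for Boltzmann and Landau collision operators*, Ann. Sci. Éc. Norm. Supér. (4) 51 (2018), 1253–1341; arXiv:1604.06981.

[HZ] L.-B. He, Y.-L. Zhou, *Asymptotic analysis of the linearized Boltzmann collision operator from angular cutoff to non-cutoff*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 39 (2022), 1097–1178.

[JL] J.-C. Jiang, T.-P. Liu, *Boltzmann collision operator for the infinite range potential: a limit problem*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 36 (2019), 1639–1677.

[LMPX] N. Lerner, Y. Morimoto, K. Pravda-Starov, C.-J. Xu, *Phase space analysis and functional calculus for the linearized Landau and Boltzmann operators*, arXiv:1205.3688.

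[SW] E. M. Stein, G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.

[V] C. Villani, *Fisher information in kinetic theory*, arXiv:2501.00925.
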